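\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\bmat}{\left[\begin{matrix}}
\newcommand{\emat}{\end{matrix}\right]}
\newcommand{\bsmat}{\left[\begin{smallmatrix}}
\newcommand{\esmat}{\end{smallmatrix}\right]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
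\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of modularity for Klingen Eisenstein congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $R=dvr$ theorem of Berger, Brown and Klosin for the Fontaine-Laffaille deformation ring $(R,\fm)$ attached to a Siegel cusp form $f$ congruent to the Klingen Eisenstein series of a weight $k$ eigenform $\phi$. A computation with block matrices over rings of length two embeds the dual of $\fm/\fm^2$ into $H^1_f(\bfQ,\ad\ov\rho_\phi(k-2))$, and the theorem follows. We use no pseudocharacters, generalized matrix algebras or reducibility ideals, and we deduce the irreducibility of $\rho_f$ from the trivial bound on Hecke eigenvalues. We also show that the uniqueness hypothesis on the residual extension is necessary.
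\end{abstract}

\maketitle

\section{Introduction}

Since Ribet's work \cite{Ribet}, congruences between Eisenstein series and cusp forms have been a basic source of non-split extensions of mod $\ell$ Galois representations. It is natural to ask whether all deformations of such an extension come from cusp forms. In dimension two Calegari \cite{Calegari}, following Bella\"iche and Chenevier \cite{BC06}, answered this in several cases by proving that the reducibility ideal of the universal deformation ring is both maximal and principal. The strategy was carried to higher dimension by Berger and Klosin \cite{BK13}, Akers \cite{Akers} and Huang \cite{Huang}. There it rests on the theory of pseudocharacters and Generalized Matrix Algebras (GMAs) of \cite{BC09}.

Berger, Brown and Klosin \cite{BBK} applied this strategy to a Siegel cusp form $f$ congruent to the Klingen Eisenstein series $E^{2,1}_\phi$ of a level one eigenform $\phi$ of weight $k$. For a suitable lattice
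$$\ov\rho_f=\bmat\ov\rho_\phi&*\\&\ov\rho_\phi(k-2)\emat$$
is non-split. Extensions in the two possible directions are controlled by the Selmer groups
$$H_{2-k}:=H^1_f(\bfQ,\ad\rho_\phi(2-k)\otimes E/\Oo)\quad\text{and}\quad H_{k-2}:=H^1_f(\bfQ,\ad\ov\rho_\phi(k-2)),$$
where $E$ is the $\ell$-adic coefficient field, with valuation ring $\Oo$ and uniformizer $\lambda$. Their modularity theorem \cite[Theorem 6.20]{BBK} says that if $H_{2-k}\cong\Oo/\lambda$, $\dim H_{k-2}\le1$ and $H^1_f(\bfQ,\ad^0\ov\rho_\phi)=0$, then the Fontaine-Laffaille deformation ring $R$ of $\ov\rho_f$ is $\Oo$. Besides GMAs, the proof uses the study of reducible deformations in \cite{BK13}, an isomorphism criterion from \cite{BK11}, a Hom-tensor adjunction for Fontaine-Laffaille modules, and results on CAP and endoscopic representations.

In this paper we prove that theorem (Theorem \ref{main}) by looking only at $\fm/\fm^2$, where $\fm$ is the maximal ideal of $R$. A non-zero linear form on $\fm/\fm^2$ defines a quotient of $R$ of length two. Over this quotient the lower left block of the universal deformation is a cocycle with class in $H_{k-2}$. The class is non-zero, since otherwise the deformation would be upper-triangular, and the other two Selmer hypotheses exclude this. Hence
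$$\dim\fm/\fm^2\le\dim H_{k-2}\le1$$
(Proposition \ref{cotangent}). As $R$ surjects onto $\Oo$, it equals $\Oo$.

The preliminary steps also become shorter. If $\rho_f$ were reducible, one of its constituents would have a determinant too large for the trivial bound on Hecke eigenvalues (Lemma \ref{irred}). In place of the adjunction formula we only need that a $\Hom$ of crystalline representations is crystalline (Lemma \ref{class}).

Several ingredients are borrowed. Lemma \ref{lattice} is Ribet's Lemma. The idea of excluding upper-triangular deformations over the two rings of length two is from \cite[Section 3]{Calegari}, and Lemma \ref{triangular} is a direct version of arguments found there and in \cite[Section 7]{BK13}. The map in Proposition \ref{cotangent} is a first-order form of the one in \cite[Theorem 1.5.5]{BC09}. Subquotients were used to place the image of that map in a Selmer group in \cite{WWE} and in \cite[Proposition 4.2]{Akers}, which is the closest precedent for our argument. Our contribution is to work with $\fm/\fm^2$ from the start, so that the reducibility ideal and the structure theory behind it are not needed.

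One hypothesis calls for comment. The uniqueness condition $\dim H_{2-k}[\lambda]=1$, for the full adjoint, is imposed in the introduction of \cite{BBK} and is used in the proofs of Lemma 6.10 and Proposition 6.14 there, although the displayed Assumption 6.2 mentions only $\ad^0$. We impose it as well, and in Section \ref{hyp} we show that it follows from the conclusion $R=\Oo$. Read without it, the theorem would assert in addition a case of Vandiver's conjecture, which is proved neither in \cite{BBK} nor here.

\section{Background and notation}\label{notation}

Throughout, $k\ge12$ is even and $\ell>4k-5$ is prime. We identify $\ov\bfQ_\ell$ with $\bfC$. The field $E$ is a finite extension of $\bfQ_\ell$ over which the Galois representations of all level one cuspidal eigenforms of weight $k$ and degree at most two are defined, and $\bfF=\Oo/\lambda$. Let $G$ be the Galois group of the maximal extension of $\bfQ$ unramified outside $\ell$ and $\infty$. All representations and cocycles are continuous. The cyclotomic character $\epsilon$ has Hodge-Tate weight $+1$ and $\epsilon(\Frob_p)=p$. A bar denotes reduction mod $\lambda$.

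Let $\phi\in S_k(\SL_2(\bfZ))$ be a normalized eigenform with eigenvalues $a_\phi(p)$. Its Galois representation $\rho_\phi:G\to\GL_2(\Oo)$ has determinant $\epsilon^{k-1}$ and is crystalline at $\ell$ with weights $0$ and $k-1$. As in \cite{BBK} we assume that $\ov\rho_\phi$ is irreducible. Being odd, it is then absolutely irreducible. Put
$$\sigma_1=\rho_\phi,\qquad\sigma_2=\rho_\phi(k-2).$$
Both have weights in $[0,2k-3]$. Their determinants $\epsilon^{k-1}$ and $\epsilon^{3k-5}$ are distinct mod $\lambda$, so $\ov\sigma_1\not\cong\ov\sigma_2$. Note that
$$\Hom(\sigma_i,\sigma_i)=\ad\rho_\phi,\qquad\Hom(\sigma_2,\sigma_1)=\ad\rho_\phi(2-k),\qquad\Hom(\sigma_1,\sigma_2)=\ad\rho_\phi(k-2),$$
and that $\ad\rho_\phi=\ad^0\rho_\phi\oplus\Oo$, where $\ad^0$ is the trace zero part.

For an eigenform $f\in S_k(\Sp_4(\bfZ))$ let $a_f(m)$ be the eigenvalue of the Hecke operator
$$(T(m)f)(z)=m^{2k-3}\sum_\gamma\det(c_\gamma z+d_\gamma)^{-k}f(\gamma z).$$
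Here $\gamma$ runs over the $N(m)$ cosets modulo $\Sp_4(\bfZ)$ of integral symplectic similitudes with multiplier $m$. Evaluating at a maximum of $\det(\operatorname{Im}z)^{k/2}|f(z)|$ gives the trivial bound $|a_f(m)|\le m^{k-3}N(m)$. Since $N(p)=O(p^3)$ and $N(p^2)=O(p^6)$ (see \cite[Chapter 3]{Andrianov}), we have
\begin{equation}\label{trivial}
a_f(p)=O(p^k),\qquad a_f(p^2)=O(p^{2k})\qquad\text{as }p\to\infty.
\end{equation}

\begin{theorem}[\cite{Weissauer}; see also {\cite[Section 3.1]{SU}}]\label{galois}
There is a semisimple representation $\rho_f:G\to\GL_4(E)$, crystalline at $\ell$ with weights in $[0,2k-3]$, such that for $p\ne\ell$ the polynomial $\det(1-\rho_f(\Frob_p)X)$ equals
$$1-a_f(p)X+\big(a_f(p)^2-a_f(p^2)-p^{2k-4}\big)X^2-a_f(p)p^{2k-3}X^3+p^{4k-6}X^4.$$
\end{theorem}

We write $f\equiv_{\rm ev}E^{2,1}_\phi\pmod\lambda$ if the Hecke eigenvalues of the two forms are congruent. We will only use the following consequence:
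\begin{equation}\label{cong}
a_f(p)\equiv(1+p^{k-2})a_\phi(p)\pmod\lambda\qquad\text{for all }p\ne\ell.
\end{equation}

\section{Congruence and irreducibility}

\begin{lemma}\label{irred}
If $f$ satisfies \eqref{cong}, then $\ov\rho_f^{\rm ss}\cong\ov\sigma_1\oplus\ov\sigma_2$ and $\rho_f$ is irreducible.
\end{lemma}

\begin{proof}
As $\ell>4$, the first claim follows from the theorems of Chebotarev and Brauer-Nesbitt. If $\rho_f$ is reducible, it therefore has a two-dimensional constituent $\tau$ with reduction $\ov\sigma_2$. The character $\det\tau$ is crystalline of some weight $m\ge0$. Thus $\epsilon^{-m}\det\tau$ is unramified at every prime, and $\det\tau=\epsilon^m$. Reducing mod $\lambda$ gives $m\equiv3k-5\pmod{\ell-1}$. Since $3k-5<\ell-1$, we get $m\ge3k-5>2k$.

By \eqref{trivial} the coefficient of $X^j$ in Theorem \ref{galois} is $O(p^{jk})$, so the eigenvalues of $\rho_f(\Frob_p)$, viewed in $\bfC$, are $O(p^k)$. The product of two of them is $\det\tau(\Frob_p)=p^m$. This is impossible for large $p$.
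\end{proof}

\begin{lemma}\label{lattice}
Let $\tau:G\to\GL_4(E)$ be irreducible with $\ov\tau^{\rm ss}\cong\ov\sigma_1\oplus\ov\sigma_2$. Then $\tau$ has a stable lattice whose reduction is a non-split extension $\bsmat\ov\sigma_1&*\\0&\ov\sigma_2\esmat$.
\end{lemma}

\begin{proof}
We need a stable lattice with no quotient isomorphic to $\ov\sigma_1$. If there is none, we can form a chain of stable lattices $L_0\supset L_1\supset\cdots$ with $L_n/L_{n+1}\cong\ov\sigma_1$. As $\ov\sigma_2$ occurs in $L_0/\lambda L_0$ but not in $L_0/L_n$, the nested compact sets $L_n\smallsetminus\lambda L_0$ are non-empty. So $\bigcap L_n$ is a non-zero stable submodule of infinite index in $L_0$, contrary to irreducibility.
\end{proof}

\section{Selmer groups}

\subsection{Definitions}
For an interval $J$ let $\mC_J$ be the category of $\Oo[G_{\bfQ_\ell}]$-modules isomorphic to $L/L'$, where $L'\subset L$ are stable lattices in a crystalline $E$-representation with weights in $J$. It is visibly closed under submodules, quotients and finite direct sums. We fix
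$$I=[3-2k,2k-3],$$
an interval of length at most $\ell-2$. A representation over a complete Noetherian local $\Oo$-algebra $B$ with residue field $\bfF$ is \emph{Fontaine-Laffaille} if over every Artinian quotient of $B$ its restriction to $G_{\bfQ_\ell}$ lies in $\mC_I$.

\begin{theorem}[\cite{FL}; see {\cite[Section 1.1.2]{DFG}, \cite[Section 2.2]{Hattori}}]\label{FoLa}
There is an exact equivalence between $\mC_I$ and the abelian category of finite length Fontaine-Laffaille modules with $\Oo$-action whose filtration jumps lie in $-I$. For an interval $J\subset I$, the objects of $\mC_J$ correspond to the modules with jumps in $-J$. Passing to the associated graded module is exact.
\end{theorem}

In particular, for $J\subset I$:
\begin{equation}\label{weights}
\text{if $M\in\mC_I$ is an extension of two objects of $\mC_J$, then $M\in\mC_J$.}
\end{equation}

Let $T$ be a stable lattice in a crystalline $E$-representation $V$ with weights in $I$, and put $W=V/T$. Let $H^1_f(\bfQ_\ell,V)$ be the space of crystalline classes, $H^1_f(\bfQ_\ell,T)$ its preimage in $H^1(\bfQ_\ell,T)$, and $H^1_f(\bfQ_\ell,W)$ its image in $H^1(\bfQ_\ell,W)$. A class in $H^1(\bfQ_\ell,T/\lambda^n)$ corresponds to an extension
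$$0\to T/\lambda^n\to Y\to\Oo/\lambda^n\to0$$
of $(\Oo/\lambda^n)[G_{\bfQ_\ell}]$-modules, and it belongs to $H^1_f(\bfQ_\ell,T/\lambda^n)$ if $Y\in\mC_I$. These are the local conditions of \cite{BBK}. We identify $T/\lambda^n$ with $W[\lambda^n]$ through multiplication by $\lambda^{-n}$, and recall the standard comparison.

\begin{prop}[{\cite[Lemmas 4.4 and 4.5]{BlochKato}, \cite[Lemma 1.3.8]{Rubin}}]\label{local}
The group $H^1_f(\bfQ_\ell,T/\lambda^n)$ is the image of $H^1_f(\bfQ_\ell,T)$, and this image is the preimage of $H^1_f(\bfQ_\ell,W)$.
\end{prop}

If $T$ is a $G$-module and $M=T/\lambda^n$ or $W$, then $H^1_f(\bfQ,M)$ consists of the classes in $H^1(G,M)$ which restrict into $H^1_f(\bfQ_\ell,M)$. These groups commute with direct sums. Objects of $\mC_{[0,0]}$ are unramified, so by \eqref{weights} a class in $H^1_f(\bfQ,\bfF)$ is an everywhere unramified homomorphism. Hence
\begin{equation}\label{unr}
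H^1_f(\bfQ,\bfF)=0.
\end{equation}
For $T=\Hom(\sigma_2,\sigma_1)$ we have $W[\lambda]^G=\Hom_G(\ov\sigma_2,\ov\sigma_1)=0$. Thus $W^G=0$ and $H^1(G,W[\lambda^n])=H^1(G,W)[\lambda^n]$, and Proposition \ref{local} gives
\begin{equation}\label{torsion}
H^1_f(\bfQ,\Hom(\sigma_2,\sigma_1)/\lambda^n)=H_{2-k}[\lambda^n].
\end{equation}

\subsection{Extensions}
Let $i,j\in\{1,2\}$, and let $X=\bsmat\sigma_i&\beta\\0&\sigma_j\esmat$ be a representation of $G$ over $\Oo/\lambda^n$. We write $[\beta]\in H^1(G,\Hom(\sigma_j,\sigma_i)/\lambda^n)$ for the class of the cocycle $g\mapsto\beta(g)\sigma_j(g)^{-1}$. It vanishes exactly when $\beta=\sigma_iU-U\sigma_j$ for a matrix $U$, that is, when $X$ splits.

\begin{lemma}\label{class}
If $X$ is Fontaine-Laffaille, then $[\beta]\in H^1_f(\bfQ,\Hom(\sigma_j,\sigma_i)/\lambda^n)$.
\end{lemma}

\begin{proof}
We work over $G_{\bfQ_\ell}$. By \eqref{weights} we can write $X=L/L'$ with lattices in a crystalline representation with weights in $[0,2k-3]$. The weights of $\sigma_j$ lie in the same interval, so
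$$\Hom_\Oo(\sigma_j,X)=\Hom_\Oo(\sigma_j,L)/\Hom_\Oo(\sigma_j,L')\in\mC_I.$$
Let $Y\in\mC_I$ be the submodule of maps whose composite with $X\to\sigma_j/\lambda^n$ is a scalar multiple of the reduction map. It is an extension of $\Oo/\lambda^n$ by $\Hom(\sigma_j,\sigma_i)/\lambda^n$. The element $s:v\mapsto(0,v)$ of $Y$ lifts $1$, and $gs-s=\beta(g)\sigma_j(g)^{-1}$. So $Y$ has class $[\beta]$.
\end{proof}

\section{Modularity}\label{modularity}

In this section we work under the following hypotheses. The first three are \cite[Assumption 6.2]{BBK}, and the fourth is the uniqueness condition from the introduction of that paper.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] There is an eigenform $f\in S_k(\Sp_4(\bfZ))$ with $f\equiv_{\rm ev}E^{2,1}_\phi\pmod\lambda$.
\item[(ii)] $\#H^1_f(\bfQ,\ad^0\rho_\phi(2-k)\otimes E/\Oo)=\#\Oo/\lambda$.
\item[(iii)] $H^1_f(\bfQ,\ad^0\ov\rho_\phi)=0$.
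\item[(iv)] $\dim_\bfF H_{2-k}[\lambda]=1$.
\end{itemize}
\end{assumption}

The group in (ii) is a direct summand of the torsion module $H_{2-k}$, and by (iv) its complement is zero. So $H_{2-k}\cong\bfF$. By Lemmas \ref{irred} and \ref{lattice} we may take $\rho_f:G\to\GL_4(\Oo)$ with
$$\ov\rho_f=\bmat\ov\sigma_1&b\\0&\ov\sigma_2\emat,\qquad[b]\ne0.$$
Lemma \ref{class} and \eqref{torsion} then show that
\begin{equation}\label{span}
H_{2-k}=\bfF\cdot[b].
\end{equation}

By a \emph{deformation} we mean a Fontaine-Laffaille lift, taken up to conjugation by matrices reducing to the identity. The representations $\ov\sigma_i$ have scalar centralizer. So does $\ov\rho_f$: an endomorphism acts on the socle $\ov\sigma_1$ by a scalar, and after subtracting this scalar it factors through a map $\ov\sigma_2\to\ov\rho_f$, which must be zero. As $\mC_I$ is closed under submodules, quotients and direct sums, all three have complete Noetherian universal deformation rings \cite{Mazur,Ramakrishna}. Let $(R,\fm)$ be that of $\ov\rho_f$. We fix a lift $\rho^{\rm univ}$ representing the universal deformation and write $\rho_A$ for its image over a quotient $A$ of $R$.

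\begin{lemma}\label{diagonal}
For $i=1,2$, the only deformation of $\ov\sigma_i$ to a coefficient ring $A$ is $\sigma_i\otimes_\Oo A$.
\end{lemma}

\begin{proof}
A deformation $\ov\sigma_i+xe$ to $\bfF[x]/x^2$, viewed over $\bfF$, is the representation $\bsmat\ov\sigma_i&e\\0&\ov\sigma_i\esmat$. By Lemma \ref{class} the class $[e]$ lies in $H^1_f(\bfQ,\ad\ov\rho_\phi)$, which is zero by (iii) and \eqref{unr}. So the deformation is trivial. The deformation ring of $\ov\sigma_i$ is therefore a quotient of $\Oo$, and it has at most one $\Oo$-algebra map to $A$.
\end{proof}

\begin{lemma}\label{triangular}
If $A$ is a quotient of $R$ of length two, then the deformation $\rho_A$ has no block upper-triangular representative.
\end{lemma}

\begin{proof}
Suppose it has one. The diagonal blocks are a submodule and a quotient, hence Fontaine-Laffaille. By Lemma \ref{diagonal} we may assume that $\rho_A=\bsmat\sigma_1&\beta\\0&\sigma_2\esmat$, where $\beta$ lifts $b$.

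If $\lambda\ne0$ in $A$, then $\lambda$ generates the maximal ideal and $A=\Oo/\lambda^2$. By Lemma \ref{class} and \eqref{torsion}, $[\beta]$ is an element of $H_{2-k}$ with $\lambda[\beta]=[b]\ne0$. This contradicts \eqref{span}.

If $\lambda=0$ in $A$, then $A=\bfF[x]/x^2$ and $\beta=b+xb'$. Write the space of $\rho_A$ as $A^2\oplus A^2$. On the subquotient $(A^2\oplus\bfF^2)/(\bfF^2\oplus0)$ of this $\bfF[G]$-module the action is $\bsmat\ov\sigma_1&b'\\0&\ov\sigma_2\esmat$. So $[b']\in H_{2-k}$ by Lemma \ref{class}, and \eqref{span} gives
$$b'=tb+\ov\sigma_1U-U\ov\sigma_2\qquad\text{with }t\in\bfF,\ U\in\Mat_2(\bfF).$$
Conjugation by $\bsmat1-tx&xU\\0&1\esmat$ now turns $\rho_A$ into $\ov\rho_f\otimes_\bfF A$. By universality the surjection $R\to A$ factors through $\bfF$, which is absurd.
\end{proof}

\begin{prop}\label{cotangent}
There is an $\bfF$-linear injection $\Hom_\bfF(\fm/\fm^2,\bfF)\hookrightarrow H_{k-2}$.
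\end{prop}

\begin{proof}
Let $c:G\to\Mat_2(\fm/\fm^2)$ be the lower left block of $\rho^{\rm univ}$ mod $\fm^2$. For a linear form $u$ on $\fm/\fm^2$ put $c_u=u\circ c:G\to\Mat_2(\bfF)$. Suppose $u\ne0$. Then $A=(R/\fm^2)/\ker u$ has length two, its maximal ideal is generated by the element $x$ with $u(x)=1$, and
$$\rho_A=\bmat*&*\\xc_u&*\emat.$$
The submodules $A^2\oplus xA^2$ and $xA^2\oplus0$ are $G$-stable, the latter because $x^2=0$. Their quotient is an $\bfF$-vector space on which $G$ acts by $\bsmat\ov\sigma_1&0\\c_u&\ov\sigma_2\esmat$. Lemma \ref{class} with $(i,j)=(2,1)$ gives $[c_u]\in H_{k-2}$.

If $[c_u]=0$, then $c_u=\ov\sigma_2U-U\ov\sigma_1$ for some $U\in\Mat_2(\bfF)$. Conjugating $\rho_A$ by $\bsmat1&0\\xU&1\esmat$ changes its lower left block to $x(c_u+U\ov\sigma_1-\ov\sigma_2U)=0$, contradicting Lemma \ref{triangular}. So the linear map $u\mapsto[c_u]$ is injective.
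\end{proof}

We can now deduce the theorem of Berger, Brown and Klosin.

\begin{theorem}\label{main}
Suppose that Assumption \ref{ass} holds and that $\dim_\bfF H^1_f(\bfQ,\ad\ov\rho_\phi(k-2))\le1$. Then the structure map $\Oo\to R$ is an isomorphism. Moreover, let $\tau:G_\bfQ\to\GL_4(E)$ be continuous, irreducible, unramified outside $\ell$ and crystalline at $\ell$ with Hodge-Tate weights in $[3-2k,2k-3]$. If
$$\ov\tau^{\rm ss}\cong\ov\rho_\phi\oplus\ov\rho_\phi(k-2),$$
then $\tau\cong\rho^{\rm univ}\cong\rho_f$ over $E$, so $\tau$ is modular.
\end{theorem}

\begin{proof}
The deformation $\rho_f$ gives a local $\Oo$-algebra map $R\to\Oo$. Hence $\Oo\to R$ is injective and $\lambda\notin\fm^2$. By Proposition \ref{cotangent} we have $\dim\fm/\fm^2\le1$, so $\fm=\lambda R$. As $R$ is complete with residue field $\bfF$, the map $\Oo\to R$ is also surjective.

By Lemma \ref{lattice}, $\tau$ has a stable lattice with non-split reduction $\bsmat\ov\sigma_1&b'\\0&\ov\sigma_2\esmat$. This lattice is Fontaine-Laffaille, so $[b']$ is a non-zero multiple of $[b]$ by Lemma \ref{class} and \eqref{span}. In a suitable basis we therefore have $\ov\tau=\ov\rho_f$. Then $\tau$ and $\rho_f$ are deformations of $\ov\rho_f$ to $\Oo$, and since $R=\Oo$ there is only one.
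\end{proof}

\section{On the hypotheses}\label{hyp}

Nothing in this section is used above. We first show that Assumption \ref{ass}(iv) is forced by the conclusion of Theorem \ref{main}. Note that the definition of $R$ uses only Assumption \ref{ass}(i). So does the fact that $0\ne[b]\in H_{2-k}$, which is the non-vanishing result \cite[Theorem 5.5]{BBK}.

\begin{prop}\label{necessary}
Suppose that Assumption \ref{ass}(i) holds and that $R=\Oo$. Then $\dim_\bfF H_{2-k}[\lambda]=1$.
\end{prop}

\begin{proof}
By \eqref{torsion} any element of $H_{2-k}[\lambda]$ is the class $[b']$ of an extension over $\bfF$. Consider the lift $\bsmat\ov\sigma_1&b+xb'\\0&\ov\sigma_2\esmat$ of $\ov\rho_f$ to $\bfF[x]/x^2$. By Proposition \ref{local}, on $G_{\bfQ_\ell}$ the cocycles attached to $b$ and $b'$ lift to crystalline cocycles with values in $\Hom(\sigma_2,\sigma_1)$. So on $G_{\bfQ_\ell}$ our lift is the reduction of a representation over $\Oo[x]/x^2$ which is crystalline with weights in $[0,2k-3]$. It is thus a deformation, and it is trivial because $R=\Oo$. This means that
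$$\bmat0&b'\\0&0\emat=Z\ov\rho_f-\ov\rho_fZ$$
for a block matrix $Z=(Z_{ij})$ over $\bfF$. By Schur's Lemma the lower left block gives $Z_{21}=0$, and the diagonal blocks then show that $Z_{11}$ and $Z_{22}$ are scalars. The upper right block gives $[b']=(Z_{11}-Z_{22})[b]$.
\end{proof}

\begin{rem}
Given (ii), condition (iv) says that $H^1_f(\bfQ,\bfF(2-k))=0$. The local condition at $\ell$ for this group is zero, so (iv) amounts to the vanishing of the $\ov\epsilon^{\,2-k}$-eigenspace of the $\ell$-part of the class group of $\bfQ(\zeta_\ell)$. As $k$ is even, this is a case of Vandiver's conjecture. It is known for $\ell<2^{31}$ \cite{HHO}, and in particular for the primes $163$ and $187273$ of \cite[Example 3.6]{BBK}.
\end{rem}

Finally we turn to Assumption \ref{ass}(i). The hypotheses of the congruence result \cite[Theorem 3.5]{BBK} imply that some Fourier coefficient of $E^{2,1}_\phi$ has negative valuation. That result therefore follows from Lemma \ref{irred} and the next proposition, whose proofs need only $\ell>3k-4$. The proposition is not new (cf.\ Kikuta and Takemori \cite{KT} and Yamauchi \cite{Yamauchi}), and we include it for completeness.

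\begin{prop}
If some Fourier coefficient of $E^{2,1}_\phi$ is not in $\Oo$, then Assumption \ref{ass}(i) holds.
\end{prop}

\begin{proof}
The coefficients of $E^{2,1}_\phi$ lie in the Hecke field of $\phi$ \cite{Mizumoto} and have bounded denominators \cite{Shimura}. So for some $n\ge1$ the form $\lambda^nE^{2,1}_\phi$ is integral and non-zero mod $\lambda$. As $\ell\ge5$, the form $\phi$ is a polynomial over $\Oo$ in the Eisenstein series of weights $4$ and $6$. Their degree two analogues have integer coefficients \cite{Igusa}, and the same polynomial in these is an integral form $P$ of weight $k$. The Siegel $\Phi$-operator sends both $P$ and $E^{2,1}_\phi$ to $\phi$. Hence $\lambda^n(E^{2,1}_\phi-P)$ is an integral cusp form congruent to $\lambda^nE^{2,1}_\phi$. The Hecke operators preserve integral forms, so its reduction is a non-zero eigenvector with the eigenvalues of $E^{2,1}_\phi$. These eigenvalues lift to those of a cuspidal eigenform by \cite[Lemme 6.11]{DS}.
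\end{proof}

\end{document}
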